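\documentclass{article}
\usepackage[text={6.2in,7.9in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\dR{\mathbb{R}}
\newcommand\dZ{\mathbb{Z}}
\newcommand\dP{\mathbb{P}}
\newcommand\dE{\mathbb{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cF{\mathcal{F}}
\newcommand\cE{\mathcal{E}}
\newcommand\ep{\varepsilon}
\newcommand\one{\mathbf{1}}
\newcommand\supp{\operatorname{supp}}

\title{An integral test for the compact support property of stochastic partial differential equations with colored noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

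\begin{document}
\maketitle

\begin{abstract}
We consider nonnegative solutions of
\[
\partial_tu=a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu+h(t,x,u)\dot F,\qquad (t,x)\in(0,\infty)\times\dR^d,
\]
where the coefficients are random, $\dot F$ is white in time and homogeneous in space, and $h$ is comparable near $u=0$ to a nondecreasing function $\sigma$ with $\sigma(u)/u$ nonincreasing. The noise determines a length scale $\ell$. Under a scale-invariant form of the reinforced Dalang condition, which is automatic for $d=1$, compact supports are preserved if and only if $\int_0\ell(\sigma(u)/u)\,du/u<\infty$. When this integral diverges, the solution is positive everywhere as long as it is not identically zero. The same integral with $\ell^2$ decides whether it can die out. For space-time white noise the test reads $\int_0u\,\sigma(u)^{-2}du<\infty$, as conjectured by Han, Kim and Yi. For $d\ge3$ we also construct a noise satisfying Dalang's condition for which no nonnegative coefficient of linear growth, not even $u^\lambda$, preserves compact supports.
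\end{abstract}

\section{Introduction}

This paper determines when the nonnegative solutions of
\begin{equation}\label{spde}
\partial_tu=\cL u+h(\omega,t,x,u)\dot F,\quad (t,x)\in(0,\infty)\times\dR^d;\qquad u(0,\cdot)=u_0,
\end{equation}
keep a compact support. The operator $\cL u=a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu$ has random coefficients, $u_0\geq0$ is compactly supported, and $\dot F$ is a Gaussian noise with covariance $\delta_0(t-s)f(x-y)$. A solution has the \emph{compact support property} (CSP) if, almost surely, one bounded set contains the supports of $u(t,\cdot)$ for all $t$ in the time interval considered.

The first results concern $d=1$, space-time white noise and $h=u^\lambda$. CSP is due to Iscoe \cite{Isc} for $\lambda=1/2$, to Shiga \cite{Shi} for $\lambda<1/2$, and to Mueller and Perkins \cite{MP} for $1/2<\lambda<1$. Mueller \cite{Mue} proved strict positivity for $\lambda\ge1$, and Krylov \cite{Kry97} extended CSP to random operators. Han, Kim and Yi \cite{HKY23} then reached all dimensions. They proved CSP when $K^{-1}u^\lambda\le h\le K(1+u)$ with $\lambda<1$, provided that the spectral measure $\mu$ of $f$ satisfies the \emph{reinforced Dalang condition}
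\begin{equation}\label{rd}
\int_{\dR^d}(1+|\xi|^2)^{\eta-1}\mu(d\xi)<\infty\quad\text{for some }\eta\in(0,1).
\end{equation}
The same condition with $\eta=0$ is Dalang's condition \cite{Dal}. For Lipschitz coefficients, positivity with colored noise is studied in \cite{CH}; see also the Harnack inequality in \cite{Wang}. Recent work on supports treats stable noise \cite{Hug}, infinite-dimensional SDEs \cite{HO}, and noncompact initial data \cite{HKY26}.

Powers are too coarse to locate the transition. For the deterministic equation $\partial_tu=\Delta u-\sigma(u)$, it is governed by the integral $\int_0(u\sigma(u))^{-1/2}du$; see \cite{Kal,Vaz}. In \cite{HKY24}, Han, Kim and Yi studied the stochastic analogue for $d=1$, space-time white noise and $h=\sigma(u)$, with $\sigma$ nondecreasing and $\sigma(u)/u$ nonincreasing near zero. For $\sigma(u)=u|\log u|^\beta$ they obtained strict positivity when $\beta<1/4$ and CSP when $\beta>5/2$. Positivity for $\beta<1/4$ on the torus, with a drift, is proved in \cite{CHT}. To our knowledge these are the best earlier bounds. On heuristic grounds, \cite[Section 1]{HKY24} proposes that the critical condition for CSP is
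\begin{equation}\label{conj}
\sum_{k}\Big(\frac{e^{-k}}{\sigma(e^{-k})}\Big)^2<\infty .
\end{equation}

We prove this conjecture, and its counterpart for \eqref{spde} in every dimension. Let $\ell(z)$ be the smallest radius $r$ with $z^2r^2\mu(\{|\xi|\le 1/r\})\ge1$. Roughly, this is the scale at which the noise $z\dot F$ starts to compete with diffusion. CSP holds exactly when
\[
\int_0\ell\Big(\frac{\sigma(u)}u\Big)\frac{du}u<\infty,
\]
and extinction in finite time is possible exactly when the integral with $\ell^2$ converges. The standard noises give the following thresholds. The last two columns refer to $\sigma(u)=u|\log u|^\beta$.
\begin{center}
\renewcommand\arraystretch{1.4}
\begin{tabular}{l|c|c|c|c}
$f$ & order of $\ell(z)$ & CSP iff & CSP iff & no extinction iff\\ \hline
$\delta_0$, $d=1$ & $z^{-2}$ & $\int_0u\sigma^{-2}du<\infty$ & $\beta>\frac12$ & $\beta\le\frac14$\\
$|x|^{-\alpha}$, $0<\alpha<2\wedge d$ & $z^{-\frac2{2-\alpha}}$ & $\int_0(\frac u\sigma)^{\frac2{2-\alpha}}\frac{du}u<\infty$ & $\beta>1-\frac\alpha2$ & $\beta\le\frac12-\frac\alpha4$\\
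bounded, continuous & $z^{-1}$ & $\int_0\sigma^{-1}du<\infty$ & $\beta>1$ & $\beta\le\frac12$
\end{tabular}
\end{center}
The equivalence uses a scale-invariant version of \eqref{rd}, which holds for every $f$ when $d=1$. Under \eqref{rd} alone we give sufficient conditions on both sides, and they identify the critical $\beta$ for every $f$. Finally, we show that \eqref{rd} cannot be weakened to Dalang's condition when $d\ge3$, even for $h=u^\lambda$.

We now describe the proofs. As the heuristics of \cite{HKY24} suggest, lowering $\log u$ by one unit corresponds to a distance $\ell$ and a time $\ell^2$. For the upper bound, we apply It\^o's formula to a weighted sum of square roots of local masses at scale $\ell$. This is in the spirit of the fractional moment method for directed polymers \cite{CV,Lac}, and it replaces the boundary flux estimates of \cite{Kry97,HKY23}. As in \cite{HKY23}, H\"older continuity converts small mass into small values. For the lower bound, we propagate positivity in small steps, as in \cite{Mue}, using stopping times (cf.\ \cite{CJK}) and a barrier of Krylov--Safonov type \cite{KS}. At each step we subtract from $u$ the effect of the noise acting where $u$ is small. The remainder solves a deterministic equation on that set. Hence we need neither uniqueness nor a stochastic comparison principle.

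Section \ref{s:main} contains the assumptions and the results. In Section \ref{s:proofs} we derive the integral tests from three lemmas, which are proved in Sections \ref{s:decay} and \ref{s:harnack} and in Appendix \ref{s:app}. Section \ref{s:dalang} gives the counterexample.

Regarding notation, $B_r(x)$ is the closed ball, $B_r=B_r(0)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $(\phi,\psi)=\int\phi\psi\,dx$ and $\hat\phi(\xi)=\int e^{-i\xi\cdot x}\phi\,dx$. We write $[X]$ for quadratic variation. The letter $N$ stands for a positive constant that may change between occurrences.

\section{Main Results}\label{s:main}

We work on a filtered probability space $(\Omega,\cF,\{\cF_t\},\dP)$ satisfying the usual conditions. Let $f\ne0$ be a nonnegative and nonnegative definite tempered measure. Its spectral measure $\mu$ is normalized by
\begin{equation}\label{cov}
\langle\phi,\psi\rangle_f:=\iint\phi(x+y)\psi(y)\,dy\,f(dx)=\int\hat\phi\,\overline{\hat\psi}\,d\mu .
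\end{equation}
By mollification, \eqref{cov} extends from Schwartz functions to bounded functions with compact support. The integral $\int_0^t\int G\,F(ds,dx)$ of \cite{Dal} is a continuous local martingale with quadratic variation $\int_0^t\langle G,G\rangle_f\,ds$. The following assumption is in force throughout, except that Theorem \ref{t:dalang} does not assume (i).

\begin{assumption}\label{a}
Let $K\ge1$ be a constant.
\begin{enumerate}[(i)]
\item Condition \eqref{rd} holds.
\item The coefficients $a^{ij}=a^{ji}$, $b^i$, $c$ are predictable. For all $(\omega,t,x,\xi)$,
\[
K^{-1}|\xi|^2\le a^{ij}\xi^i\xi^j\le K|\xi|^2,\qquad \|a^{ij}(t,\cdot)\|_{C^2}+\|b^i(t,\cdot)\|_{C^1}+\|c(t,\cdot)\|_{C}\le K.
\]
\item The function $h$ is predictable in $(\omega,t)$ and Borel in $(x,u)$, jointly. It satisfies $h(t,x,0)=0$ and $0\le h(t,x,u)\le K(1+u)$ for $u\ge0$.
\item The function $u_0\not\equiv0$ is nonrandom, nonnegative, H\"older continuous and compactly supported.
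\end{enumerate}
\end{assumption}

Fix $T>0$ and a stopping time $\tau\le T$. Let $C_{tem}$ be the space of continuous functions $v$ with $\sup_x e^{-\ep|x|}|v(x)|<\infty$ for every $\ep>0$.

\begin{definition}
A \emph{solution} is a nonnegative adapted process $u\in C([0,\tau];C_{tem})$ such that, for each $\phi\in C_c^\infty$, almost surely for $t\le\tau$,
\begin{equation}\label{weak}
(u(t),\phi)=(u_0,\phi)+\int_0^t(u(s),\cL^*\phi)\,ds+\int_0^t\!\int h(s,x,u(s,x))\phi(x)\,F(ds,dx).
\end{equation}
Here $\cL^*\phi=(a^{ij}\phi)_{x^ix^j}-(b^i\phi)_{x^i}+c\phi$.
\end{definition}

By a cutoff, \eqref{weak} also holds for smooth $\phi$ that decay exponentially together with their derivatives. For the existence of stochastically weak solutions when $h$ is continuous in $u$, see \cite{Shi,MPS,HKY23}. Our results apply to every solution.

For $r\in(0,1]$, $z>0$, and any $\eta$ for which \eqref{rd} holds, put
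\begin{align*}
S(r)&=r^2\mu(B_{1/r}), & \ell(z)&=\inf\{r\in(0,1]:z^2S(r)\ge1\}\quad(\inf\emptyset=1),\\
\Gamma_\eta(r)&=r^2\int(1+r^2|\xi|^2)^{\eta-1}\mu(d\xi), & \ell_\eta(z)&=\sup\{r\in(0,1]:z^2\Gamma_\eta(r)\le1\}.
\end{align*}

\begin{remark}\label{r:scales}
Both $\ell$ and $\ell_\eta$ are nonincreasing. The function $S$ is upper semicontinuous and $\Gamma_\eta$ is continuous. Hence $z^2S(\ell(z))\ge1$ when $\ell(z)<1$, and $z^2\Gamma_\eta(\ell_\eta(z))\le1$ always. The definitions and a dyadic decomposition in $\xi$ give
\begin{equation}\label{gamma}
\Gamma_\eta(\theta r)\le\theta^{2\eta}\Gamma_\eta(r)\quad(0<\theta\le1),\qquad
\tfrac12S(r)\le\Gamma_\eta(r)\le4\sum_{i\ge0}4^{i\eta}S(2^{-i}r).
\end{equation}
In particular $S(r)\le Nr^{2\eta}$. Since also $\mu\neq0$, we have
\begin{equation}\label{ellbounds}
\ell(z)\wedge\ell_\eta(z)\ge N^{-1}(1\wedge z^{-1/\eta}),\qquad \ell(z)\le N/z.
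\end{equation}
\end{remark}

From now on $u_*\in(0,1)$, and $\sigma:(0,u_*]\to(0,\infty)$ is a nonrandom function such that
\[
g(u):=\sigma(u)/u\quad\text{is nonincreasing.}
\]

\begin{theorem}[\bf Compact support and extinction]\label{t:csp}
There is $\ep_0=\ep_0(d,K)\in(0,1)$ with the following property. Suppose that $h(t,x,u)\ge\sigma(u)$ for $0<u\le u_*$.
\begin{enumerate}[(i)]
\item Let $\int_0^{u_*}\ell(\ep_0g(u))\,du/u<\infty$. Then, almost surely, there is $R<\infty$ such that $u(t,x)=0$ for $t\le\tau$ and $|x|\ge R$. Moreover, for each $\ep>0$, $\supp u(t,\cdot)\subset\supp u_0+B_\ep$ for all sufficiently small $t$.
\item Let $\int_0^{u_*}\ell(\ep_0g(u))^2\,du/u<\infty$, and let $t_0,\ep>0$. If $\delta>0$ is small enough, then every solution with initial function $\delta u_0$ vanishes on $[t_0,\tau]\times\dR^d$ with probability at least $1-\ep$.
\end{enumerate}
\end{theorem}

\begin{remark}
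By \eqref{ellbounds}, the condition $\int_0du/\sigma(u)<\infty$ implies CSP for every noise satisfying \eqref{rd}. The choice $\sigma=K^{-1}u^\lambda$ recovers the main theorem of \cite{HKY23}.
\end{remark}

\begin{theorem}[\bf Strong maximum principle]\label{t:pos}
Suppose that $\sigma$ is nondecreasing and $h(t,x,u)\le\sigma(u)$ for $0<u\le u_*$. Let $\eta$ be any exponent for which \eqref{rd} holds.
\begin{enumerate}[(i)]
\item Let $\int_0^{u_*}\ell_\eta(g(u))\,du/u=\infty$. Then, almost surely, there is $\zeta\in(0,\infty]$ such that, for all $t\in(0,\tau]$ and $x\in\dR^d$,
\[
u(t,x)>0\ \text{ if }t<\zeta,\qquad u(t,x)=0\ \text{ if }t\ge\zeta.
\]
In particular, CSP fails almost surely on $\{\tau>0\}$.
\item Let $\int_0^{u_*}\ell_\eta(g(u))^2\,du/u=\infty$. Then $u>0$ on $(0,\tau]\times\dR^d$ almost surely.
\end{enumerate}
\end{theorem}

The two theorems match under the following scale-invariant form of \eqref{rd}: for some $\eta_0\in(0,1]$ and $N_0<\infty$,
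\begin{equation}\label{R}
S(\rho)\le N_0(\rho/r)^{2\eta_0}S(r)\qquad\text{for }0<\rho\le r\le1 .
\end{equation}

\begin{corollary}[\bf Integral test]\label{c:test}
Assume \eqref{R}. Let $\sigma$ be nondecreasing, and let $K^{-1}\sigma(u)\le h(t,x,u)\le K\sigma(u)$ for $0<u\le u_*$. Put $I_q=\int_0^{u_*}\ell(g(u))^q\,du/u$.
\begin{enumerate}[(i)]
\item If $I_1<\infty$, the conclusion of Theorem \ref{t:csp}(i) holds. If $I_1=\infty$, that of Theorem \ref{t:pos}(i) holds.
\item If $I_2<\infty$, the conclusion of Theorem \ref{t:csp}(ii) holds. If $I_2=\infty$, that of Theorem \ref{t:pos}(ii) holds.
\end{enumerate}
\end{corollary}

\begin{remark}
Since $f\ge0$, we have $\mu(B_{\Lambda R})\le N(d)\Lambda^d\mu(B_R)$ for $\Lambda\ge1$ and $R>0$. To see this, take $0\le k\in C_c^\infty(B_1)$ with $\hat k\ge0$ and $k(0)>0$. Fourier inversion gives $\int k((\xi-\xi_0)/R)\,d\mu\le\int k(\xi/R)\,d\mu$ for every $\xi_0$, and a covering of $B_{\Lambda R}$ gives the claim.

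It follows that $\mu(B_1)>0$, and that \eqref{R} holds with $\eta_0=1/2$ for every $f$ when $d=1$. In the three rows of the table, $S(r)$ is comparable to $r$, $r^{2-\alpha}$ and $r^2$, respectively. So the table follows from Corollary \ref{c:test}. In its first row, $I_1<\infty$ is equivalent to \eqref{conj}.
\end{remark}

Without \eqref{R} we can still find the critical exponents. Define $\beta_c$ by
\[
\frac1{\beta_c}=\liminf_{z\to\infty}\frac{\log(1/\ell(z))}{\log z}.
\]
By \eqref{ellbounds}, $\eta\le\beta_c\le1$.

\begin{corollary}\label{c:log}
Let $\beta>0$, and let $K^{-1}u|\log u|^\beta\le h(t,x,u)\le Ku|\log u|^\beta$ for small $u>0$. The conclusion of Theorem \ref{t:csp}(i) holds if $\beta>\beta_c$, and that of Theorem \ref{t:pos}(i) holds if $\beta<\beta_c$. The same is true of parts (ii), with $\beta_c/2$ in place of $\beta_c$.
\end{corollary}

Under Dalang's condition alone, solutions need not be continuous, so the last theorem is stated for mild solutions. Let $P_t=e^{t\Delta}$, with kernel $p_t$. For $\cL=\Delta$, a \emph{mild solution} is a nonnegative predictable random field on $[0,1]\times\dR^d$ such that $\sup_{t,x}\dE\,u(t,x)^4<\infty$ and, for each $(t,x)$,
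\begin{equation}\label{mild}
u(t,x)=P_tu_0(x)+\int_0^t\!\int p_{t-s}(x-y)h(s,y,u(s,y))\,F(ds,dy)\quad\text{a.s.}
\end{equation}

\begin{theorem}[\bf Dalang's condition does not suffice]\label{t:dalang}
Let $d\ge3$ and $\cL=\Delta$. There are an integrable correlation function $f$ with $\int(1+|\xi|^2)^{-1}d\mu<\infty$ and a sequence $t_j\downarrow0$ with the following property. For all $h$ and $u_0$ as in Assumption \ref{a}, every mild solution $u$, and every ball $B$,
\[
\lim_{j\to\infty}\dP\Big(\int_Bu(t_j,x)\,dx>0\Big)=1 .
\]
Thus CSP fails almost surely. A stochastically weak mild solution exists whenever $h=h(u)$ is nonrandom and continuous, in particular for $h=u^\lambda$ with $0<\lambda<1$.
\end{theorem}

\begin{remark}
Three questions are not settled here. We do not know the exact test when \eqref{R} fails, or when $\sigma(u)/u$ is not comparable to a monotone function. We also do not know whether Dalang's condition suffices for CSP with $h=u^\lambda$ when $d=2$.
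\end{remark}

\section{Proof of Theorems \ref{t:csp} and \ref{t:pos}}\label{s:proofs}

We first state three lemmas. The first one collects a priori bounds, and is proved in Appendix \ref{s:app}.

\begin{lemma}\label{l:reg}
There are $\gamma\in(0,1)$, $N<\infty$, and a random variable $H\ge1$ with $\dP(H>\lambda)\le N/\lambda$ for all $\lambda>0$, such that almost surely
\begin{equation}\label{reg}
u(t,x)\le He^{-|x|},\qquad|u(t,x)-u(s,y)|\le H(|t-s|+|x-y|)^\gamma
\end{equation}
for all $s,t\le\tau$ and $x,y\in\dR^d$. Almost surely, if $u(s,\cdot)\equiv0$, then $u(t,\cdot)\equiv0$ for $t\in[s,\tau]$.

The same $\gamma$ and $N$ serve for all solutions with initial function $\delta u_0$, $0<\delta\le1$. For these, $\sup_{t,x}u\to0$ in probability as $\delta\downarrow0$, uniformly in the choice of the solution.
\end{lemma}

The second lemma squares an upper bound at the cost of shrinking the domain.

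\begin{lemma}\label{l:decay}
There is $\ep_0=\ep_0(d,K)\in(0,1)$ with the following property. Suppose that $h\ge\sigma$ on $(0,u_*]$ and that $r_n:=\ell(\ep_0g(e^{-n}))\to0$. Then there are $M,N,n_0$ such that, for each $n\ge n_0$ and $s\in[0,T]$, the following holds outside an event of probability at most $Ne^{-n}$. For all $x\in\dR^d$ and $t\in[s,\tau]$,
\[
u\le e^{-n}\ \text{ on }[s,t]\times B_{Mnr_n}(x)\quad\Longrightarrow\quad u(t,x)\le e^{-2n},
\]
provided that either
\begin{enumerate}[(a)]
\item $t\ge s+Mnr_n^2$, or
\item $s=0$ and $u_0=0$ on $B_{Mnr_n}(x)$.
\end{enumerate}
The constants do not change if $u_0$ is replaced by $\delta u_0$, $0<\delta\le1$.
\end{lemma}

The third lemma is a Harnack inequality on the logarithmic scale.

\begin{lemma}\label{l:harnack}
Suppose that $\sigma$ is nondecreasing and $h\le\sigma$ on $(0,u_*]$. There are an integer $M\ge2$ and constants $\ep_1\in(0,1)$, $N$, $n_0$ with the following property. Put
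\[
\bar r_n=\min\{\ep_1\ell_\eta(g(e^{-Mn})),\,n^{-1/2}\}.
\]
For each $n\ge n_0$, outside an event of probability at most $Ne^{-n}$,
\[
u(s,x)\ge e^{-n}\quad\Longrightarrow\quad u(t,y)\ge e^{-Mn}
\]
for all $0\le s\le t\le\tau$ and $x,y\in\dR^d$ such that $t-s\le n\bar r_n^2$ and $|x-y|\le(t-s)/\bar r_n$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{t:csp}]
The sequence $r_n$ is nonincreasing. By the substitution $u=e^{-s}$ and Cauchy condensation, the hypotheses of (i) and (ii) say that $\sum_j2^jr_{2^j}^q<\infty$, with $q=1$ and $q=2$, respectively. In both cases $r_n\to0$.

(i) Put $D_j=M\sum_{i\ge j}2^ir_{2^i}$, so that $D_j\downarrow0$. By the Borel--Cantelli lemma, the implication of Lemma \ref{l:decay}(b) holds for $n=2^j$ and all $j\ge j_0(\omega)$. Let $j\ge j_0$ and $t\le\tau$, and suppose that
\begin{equation}\label{start}
u_0=0\ \text{ on }B_{D_j}(x),\qquad u\le e^{-2^j}\ \text{ on }[0,t]\times B_{D_j}(x).
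\end{equation}
Since $D_j=D_{j+1}+M2^jr_{2^j}$, the lemma gives \eqref{start} with $j+1$ in place of $j$. By induction, $u(\cdot,x)=0$ on $[0,t]$.

Fix $j\ge j_0$ with $D_j<\ep$. The first bound in \eqref{reg} gives \eqref{start} with $t=\tau$ for all large $|x|$. The second gives \eqref{start} whenever $x\notin\supp u_0+B_\ep$ and $Ht^\gamma\le e^{-2^j}$. This proves both assertions.

(ii) We may assume that $t_0\le T$. Choose $j$ with $2^j\ge n_0$ so large that
\[
M\sum_{i\ge j}2^ir_{2^i}^2\le t_0,\qquad N\sum_{i\ge j}e^{-2^i}\le\ep/2 .
\]
Put $s_j=0$ and $s_{i+1}=s_i+M2^ir_{2^i}^2$. If $\delta$ is small, Lemma \ref{l:reg} gives $\sup u\le e^{-2^j}$ with probability at least $1-\ep/2$. Apply Lemma \ref{l:decay}(a) with $(n,s)=(2^i,s_i)$ for $i=j,j+1,\dots$. With probability at least $1-\ep$, we obtain $u\le e^{-2^i}$ on $[s_i,\tau]\times\dR^d$ for every $i\ge j$. Since $s_i\le t_0$, the claim follows.
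\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:pos}]
Put $n_j=M^j$ and $\rho_j=\bar r_{n_j}$. Almost surely, the implication of Lemma \ref{l:harnack} holds for $n=n_j$ and all $j\ge j_0(\omega)$. For $q\in\{1,2\}$,
\[
n_j\rho_j^q\ge\min\{\ep_1^qn_j\ell_\eta(g(e^{-n_{j+1}}))^q,\,1\}.
\]
By condensation, $\sum_jn_j\rho_j^q=\infty$, with $q=1$ in case (i) and $q=2$ in case (ii).

(i) Suppose that $u(t,x)>0$ for some $t\in(0,\tau]$, and let $y\neq x$. By continuity, there are $\delta\in(0,t)$ and $j\ge j_0$ such that
\[
u(s,x)\ge e^{-n_j}\ \text{ for }s\in[t-\delta,t],\qquad n_j^{-1/2}|x-y|\le\delta .
\]
Write $|x-y|=\sum_{i=j}^Jd_i$ with $0\le d_i\le n_i\rho_i$, and put $s=t-\sum_id_i\rho_i$. Then $s\in[t-\delta,t]$. Starting from $(s,x)$, move along the segment towards $y$, covering the distance $d_i$ in time $d_i\rho_i\le n_i\rho_i^2$ for $i=j,\dots,J$. Lemma \ref{l:harnack} applies to each of these moves, and gives $u(t,y)\ge e^{-n_{J+1}}$.

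Thus $u(t,\cdot)$ is either positive everywhere or identically zero. Let $\zeta=\inf\{t\le\tau:u(t,\cdot)\equiv0\}$, with $\inf\emptyset=\infty$. Then $\zeta>0$ by continuity, and $u=0$ from time $\zeta$ on by Lemma \ref{l:reg}.

(ii) Choose $x$ and $j\ge j_0$ with $u_0(x)\ge e^{-n_j}$. Apply Lemma \ref{l:harnack} with $y=x$ on consecutive time intervals of lengths $n_i\rho_i^2$, $i\ge j$. This gives $u(t,x)>0$ for all $t\le\tau$. Since $\ell_\eta\le1$, part (i) applies, and $\zeta=\infty$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:test}]
Given $\ep\in(0,1)$, choose $\Lambda\ge1$ with $\Lambda^{2\eta_0}\ge N_0\ep^{-2}$. If $\Lambda\ell(z)<1$, then \eqref{R} gives $\ep^2z^2S(\Lambda\ell(z))\ge z^2S(\ell(z))\ge1$. Hence $\ell(z)\le\ell(\ep z)\le\Lambda\ell(z)$ for all $z$. So the finiteness of $I_q$ is unaffected when $g$ is multiplied by a constant.

Next, let $0<\eta<\eta_0$. By \eqref{gamma} and \eqref{R}, $\Gamma_\eta\le NS$ on $(0,1]$. Therefore $z^2\Gamma_\eta(\ell(z)/2)\le N$, and the first inequality in \eqref{gamma} gives $\ell_\eta(z)\ge N^{-1}\ell(z)$. Now apply Theorem \ref{t:csp} to $K^{-1}\sigma$ and Theorem \ref{t:pos} to $K\sigma$.
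\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:log}]
Take $u_*$ so small that $u|\log u|^\beta$ increases on $(0,u_*]$, and let $q\in\{1,2\}$. If $\beta_c<\beta'<q\beta$, then $\ell(z)\le z^{-1/\beta'}$ for large $z$. Hence $\int^\infty\ell(\ep_0K^{-1}s^\beta)^qds<\infty$, and Theorem \ref{t:csp} applies.

If $q\beta<\beta'<\beta_c$, there are $z_i\to\infty$ with $\ell(z_i)>\rho_i:=z_i^{-1/\beta'}$. Choose $\vartheta\in(0,1)$ with $(1-\vartheta)/\beta>q/\beta'$. For $\rho\le\rho_i$ we have both $S(\rho)\le z_i^{-2}$ and $S(\rho)\le N\rho^{2\eta}$, so
\[
S(\rho)\le Nz_i^{-2(1-\vartheta)}\rho^{2\eta\vartheta}.
\]
With $\eta'=\eta\vartheta/2$, \eqref{gamma} gives $\Gamma_{\eta'}(\rho_i)\le Nz_i^{-2(1-\vartheta)}$. Thus $\ell_{\eta'}(Ks^\beta)\ge\rho_i$ for $s\le N^{-1}z_i^{(1-\vartheta)/\beta}$. Since $z_i^{(1-\vartheta)/\beta}\rho_i^q\to\infty$, we get $\int^\infty\ell_{\eta'}(Ks^\beta)^qds=\infty$. Theorem \ref{t:pos} applies with $\eta'$.
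\end{proof}

\section{Proof of Lemma \ref{l:decay}}\label{s:decay}

Let $n$ be so large that $e^{-n}\le u_*$, $u_0\le e^n$ and $r:=r_n<1$. Since $g(e^{-n})\le2Ke^n$, Remark \ref{r:scales} gives
\begin{equation}\label{rn}
\ep_0^2\,g(e^{-n})^2S(r)\ge1,\qquad r\ge N^{-1}e^{-n/\eta}.
\end{equation}
Put $\rho=r/\sqrt d$, $m=M_1n$ and $\cE=e^{-m/6}$, where $M_1\ge20$ will be chosen in Step 4.

\medskip\noindent\textbf{(Step 1) The functional.}
Fix $x_0\in\rho\dZ^d$. For $j\in\dZ^d$, let
\[
x_j=x_0+\rho j,\qquad Q_j=x_j+\rho[-\tfrac12,\tfrac12)^d,\qquad\phi_j(x)=\rho^{-d}e^{-\langle(x-x_j)/\rho\rangle},\qquad\omega_j=e^{-|j|/4}.
\]
Then $Q_j\subset B_{r/2}(x_j)$, and $Q_j\subset B:=B_{(m+1)r}(x_0)$ when $|j|\le m$. Define the processes
\begin{gather*}
Z_j=\rho^{-d}\int_{Q_j}u\,dx,\qquad Y_j=e^{-m}+(u,\phi_j),\\
\Phi=\sum_{|j|\le m}\omega_jY_j^{1/2},\qquad D=\sum_{|j|\le m}\omega_jY_j^{-3/2}Z_j^2,
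\end{gather*}
and the stopping time
\[
\kappa=\tau\wedge\inf\big\{t\ge s:\ \max_Bu(t,\cdot)>e^{-n}\ \text{ or }\ \sup_{\dR^d}u(t,\cdot)>e^n\big\}.
\]
In this step and the next, we work on $\{\kappa>s\}$ and at times in $[s,\kappa]$.

Since $\phi_j\le N\rho^{-d}e^{-|i-j|}$ on $Q_i$, subadditivity of the square root gives
\[
Y_j^{1/2}\le e^{-m/2}+N\sum_{i\in\dZ^d}e^{-|i-j|/2}Z_i^{1/2}.
\]
We have $\sum_j\omega_je^{-|i-j|/2}\le N\omega_i$. Also $\sum_{|i|>m}\omega_iZ_i^{1/2}\le Ne^{n/2-m/5}\le N\cE$, because $Z_i\le e^n$ and $m\ge20n$. Hence, with $N_1=N_1(d)$,
\begin{equation}\label{phi}
\Phi\le N_1\Big(\cE+\sum_{|j|\le m}\omega_jZ_j^{1/2}\Big).
\end{equation}
By H\"older's inequality, the last sum is at most $D^{1/4}\Phi^{3/4}$. Young's inequality gives $N_1D^{1/4}\Phi^{3/4}\le\frac14N_1^4D+\frac34\Phi$. Therefore
\begin{equation}\label{coercive}
\Phi\le4N_1\cE+N_1^4D .
\end{equation}

\medskip\noindent\textbf{(Step 2) The drift of $\Phi$.}
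If $\psi\ge0$ is bounded and supported in a ball of radius $r/2$, then $|\hat\psi(\xi)|\ge\cos(1/2)\int\psi$ for $|\xi|\le1/r$. So \eqref{cov} gives
\[
\langle\psi,\psi\rangle_f\ge\tfrac14r^{-2}S(r)\Big(\int\psi\,dx\Big)^2 .
\]
Let $|j|\le m$. On $Q_j$ we have $h\ge g(e^{-n})u$ and $\phi_j\ge N^{-1}\rho^{-d}$. Since $f\ge0$ and $h\geq0$, the last display with $\psi=h\phi_j\one_{Q_j}$ and \eqref{rn} yield
\[
\frac{d[Y_j]}{dt}=\langle h\phi_j,h\phi_j\rangle_f\ge\langle\psi,\psi\rangle_f\ge N(d)^{-1}\ep_0^{-2}r^{-2}Z_j^2 .
\]
Moreover, $|\cL^*\phi_j|\le N(d,K)r^{-2}\phi_j$. By It\^o's formula, there are a local martingale $\mathfrak m$ and a constant $N_2=N_2(d,K)\geq1$ such that
\[
d\Phi\le r^{-2}\big(N_2\Phi-N_2^{-1}\ep_0^{-2}D\big)\,dt+d\mathfrak m .
\]
Fix $\ep_0\in(0,1)$ so that $N_2^{-1}\ep_0^{-2}\ge(N_2+1)N_1^4$. Then \eqref{coercive} gives, with $N_3=4N_1(N_2+1)$,
\begin{equation}\label{drift}
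d\Phi\le r^{-2}(-\Phi+N_3\cE)\,dt+d\mathfrak m\qquad\text{on }[s,\kappa].
\end{equation}

\medskip\noindent\textbf{(Step 3) A maximal inequality.}
We distinguish two cases. In case (a), put $s'=s+mr^2$. On $\{\kappa>s\}$ we have $\Phi_s\le Ne^{n/2}$. By \eqref{drift}, the process $e^{(t-s)/r^2}(\Phi_t-N_3\cE)$, stopped at $\kappa$, is a supermartingale there. Hence
\[
\dE[\Phi_{s'};\,\kappa\ge s']\le Ne^{n/2-m}+N_3\cE\le N\cE .
\]
In case (b), we assume that $s=0$ and $u_0=0$ on $B$, and put $s'=0$. The same bound then follows from \eqref{phi} at time $0$.

In either case, on $\{\kappa\ge s'\}$ and for $t\ge s'$, the process $\Phi_{t\wedge\kappa}+N_3r^{-2}\cE\,(T-t\wedge\kappa)$ is a nonnegative supermartingale. Since $Y_0\le\Phi^2$, we obtain
\begin{equation}\label{max}
\dP\big(Y_0(t)>e^{-m/6}\text{ for some }t\in[s',\kappa]\big)\le Nr^{-2}\cE e^{m/12}=Nr^{-2}e^{-m/12}.
\end{equation}

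\medskip\noindent\textbf{(Step 4) Conclusion.}
Discard the event $\{H>e^n\}$. Discard also the events in \eqref{max}, in each applicable case, for all $x_0\in\rho\dZ^d\cap B_{3n+1}$. By \eqref{rn}, if $M_1$ is large, the discarded probability is at most
\[
Ne^{-n}+N(n/r)^dr^{-2}e^{-m/12}\le Ne^{-n}.
\]
Put $M=M_1+2$, and let $(t,x)$ satisfy the hypotheses of the lemma. If $|x|\ge3n$, then $u(t,x)\le e^{-2n}$ by \eqref{reg}. Otherwise, choose $x_0$ with $x\in Q_0$. Then $B\subset B_{Mnr}(x)$ and $t\in[s',\kappa]$, so $Y_0(t)\le e^{-M_1n/6}$.

Suppose that $u(t,x)>e^{-2n}$. By \eqref{reg}, $u(t,\cdot)\ge e^{-2n}/2$ on $B_\varrho(x)$, where $\varrho=(e^{-3n}/2)^{1/\gamma}$. Hence
\[
Y_0(t)\ge N^{-1}e^{-2n}\Big(\frac{\varrho\wedge\rho}\rho\Big)^d\ge N^{-1}e^{-2n}\varrho^d\ge N^{-1}e^{-(2+3d/\gamma)n}.
\]
This is a contradiction for large $n$ if $M_1>6(2+3d/\gamma)$. \qed

\section{Proof of Lemma \ref{l:harnack}}\label{s:harnack}

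We begin with a single step. On failure the radius of the positivity set is halved, and on success it is doubled. Fix $p>(d+2)/\eta$.

\begin{lemma}\label{l:step}
There are $\theta\in(0,1)$ and $N_1$, depending only on $d,K,\eta,p$, with the following property. Let $A\in(0,u_*]$ and let $\kappa$ be a bounded stopping time. Let $\rho\in(0,1]$ be $\cF_\kappa$-measurable with finitely many values, and let $\pi:\dR\to\dR^d$ be a nonrandom affine map with $|\pi'|\le1/\rho$. Then there is a stopping time $\kappa'\in(\kappa,\kappa+\rho^2]$ such that
\begin{equation}\label{fail}
\dP(\kappa'<\kappa+\rho^2\mid\cF_\kappa)\le N_1\big(g(A)^2\Gamma_\eta(\rho)\big)^{p/2}.
\end{equation}
Moreover, almost surely on $\{\kappa\le\tau,\ u(\kappa,\cdot)\ge A\text{ on }B_\rho(\pi(\kappa))\}$:
\begin{enumerate}[(i)]
\item $u(t,\cdot)\ge\theta A$ on $B_{\rho/2}(\pi(t))$ for all $t\in[\kappa,\kappa'\wedge\tau]$;
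\item $u(\kappa',\cdot)\ge\theta A$ on $B_{2\rho}(\pi(\kappa'))$ if $\kappa'=\kappa+\rho^2\le\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
By splitting $\Omega$ into finitely many $\cF_\kappa$-measurable events, we may assume that $\rho$ is constant.

\medskip\noindent\textbf{(Step 1) A barrier.}
For $t\in[\kappa,\kappa+\rho^2]$, put
\[
t'=\frac{t-\kappa}{\rho^2},\qquad y=\frac{x-\pi(t)}{\rho(1+2t')},\qquad q=(1-|y|^2)_+,\qquad w=e^{-\Lambda t'}q^3 .
\]
Differentiating, and using $\rho\le1$, $\rho|\pi'|\le1$ and ellipticity, we find
\[
\rho^2(\cL-\partial_t)w\ge e^{-\Lambda t'}q\Big[\frac{8}{3K}(1-q)-N(d,K)\,q+(\Lambda-K)q^2\Big].
\]
The bracket is nonnegative for all $q$ if $\Lambda=\Lambda(d,K)$ is large. Fix such a $\Lambda$, and put
\[
\theta=\tfrac12e^{-\Lambda}(5/9)^3,\qquad\ep=\tfrac13\theta e^{-K},\qquad B=B_{5\rho}(\pi(\kappa)).
\]
Then $0\le w\le1$, $w=0$ on $\partial B$, and $w(\kappa,\cdot)=0$ outside $B_\rho(\pi(\kappa))$. Also $w\ge2\theta$ where $|y|\le2/3$, which includes the sets in (i) and (ii).

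\medskip\noindent\textbf{(Step 2) The noise below level $A$.}
Put
\[
G(t,x)=h(t,x,u(t,x))\,\one_{\{u(t,x)<A\}}\one_B(x)\one_{\{\kappa<t\le\tau\}}.
\]
Since $\sigma$ is nondecreasing, $|G|\le\sigma(A)\one_B$. Let $V$ solve $dV=\cL V\,dt+G\,F(dt)$ with $V(\kappa)=0$, as in Lemma \ref{l:lp}, and let
\[
\kappa'=(\kappa+\rho^2)\wedge\inf\{t\ge\kappa:\|V(t)\|_\infty\ge\ep A\}.
\]
The function $V(\kappa+\rho^2t,\rho x)$ solves an equation of the same form on $[0,1]$, with respect to the filtration $\cF_{\kappa+\rho^2t}$. Its coefficients satisfy Assumption \ref{a}(ii) with the same $K$, and its integrand is bounded by $\sigma(A)$ and supported in a ball of radius $5$. The spectral measure of its noise is $\rho^2$ times the image of $\mu$ under $\xi\mapsto\rho\xi$. For this noise, the quantity $\Gamma_\eta(1)$ equals the original $\Gamma_\eta(\rho)$.

Apply Lemma \ref{l:lp} after multiplying $G$ by the indicator of an arbitrary event in $\cF_\kappa$. This gives
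\[
\dE\Big[\sup_{\kappa\le t\le\kappa+\rho^2}\|V(t)\|_\infty^p\,\Big|\,\cF_\kappa\Big]\le N\sigma(A)^p\,\Gamma_\eta(\rho)^{p/2},
\]
and \eqref{fail} follows from Chebyshev's inequality.

\medskip\noindent\textbf{(Step 3) Pathwise comparison.}
Consider the random open set
\[
O=\{(t,x):\ \kappa<t<\kappa'\wedge\tau,\ x\in\operatorname{int}B,\ u(t,x)<A\}.
\]
For $\phi\in C_c^\infty$, the process $(u(t)-V(t),\phi)-\int_\kappa^t(u-V,\cL^*\phi)\,ds$ is a continuous local martingale on $[\kappa,\tau]$, with integrand $(h-G)\phi$. Its quadratic variation is constant on every interval $I$ with $I\times\supp\phi\subset O$. Almost surely, a continuous local martingale is constant on all intervals on which its quadratic variation is constant \cite[Proposition IV.1.13]{RY}. Let $\phi$ run over countable $C^2$-dense sets of test functions in each rational ball. We conclude that, almost surely, $(\partial_t-\cL)(u-V)=0$ in $O$ in the sense of distributions.

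Now work on the event in the statement, and put
\[
Z=u-V-Aw+2\ep Ae^{K(t-\kappa)}\qquad\text{on }[\kappa,\kappa'\wedge\tau]\times B .
\]
By Step 1 and $c\le K$, the distribution $(\partial_t-\cL)Z$ is a bounded nonnegative function in $O$. Since $|V|\le\ep A$, we have $Z\ge u-Aw+\ep A$. Finally, $u\ge Aw$ at $t=\kappa$, on $\partial B$, and wherever $u\ge A$. Thus $Z>0$ at all points outside $O$ with $t<\kappa'\wedge\tau$.

Lemma \ref{l:det}(ii) gives $Z\ge0$. Hence $u\ge A(w-3\ep e^K)=A(w-\theta)$, which proves (i) and (ii).
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l:harnack}]
Let $k=\lceil5n/\gamma\rceil$ and $A_i=\theta^ie^{-n}/2$. Fix an integer $M\ge3+24\gamma^{-1}\log(1/\theta)$, so that $A_{4k}\ge2e^{-Mn}$. Write $r=\bar r_n$. The constant $\ep_1$ is chosen in Step 2, and $n$ is large.

\medskip\noindent\textbf{(Step 1) Propagation along one line.}
Fix $s'\in[0,T]$, $x'\in\dR^d$ and $v'\in B_{1/r}$, and put $\pi(t)=x'+v'(t-s')$. Let $\kappa_0=s'$ and $\rho_0=2^{-k}r$. For $0\le i<4k$, let $\kappa_{i+1}$ be the time given by Lemma \ref{l:step} for $(A_i,\kappa_i,\rho_i)$. Call step $i$ a \emph{success} if $\kappa_{i+1}=\kappa_i+\rho_i^2$, and a \emph{failure} otherwise. Put $\rho_{i+1}=(2\rho_i)\wedge r$ after a success, and $\rho_{i+1}=\rho_i/2$ after a failure.

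We have $g(A_i)\le g(e^{-Mn})$ and $\rho_i\le\ep_1\ell_\eta(g(e^{-Mn}))$. By \eqref{fail} and \eqref{gamma}, each step fails with conditional probability at most $q_1:=N_1\ep_1^{\eta p}$. So the probability of $k$ or more failures is at most $2^{4k}q_1^k$.

Suppose that there are fewer than $k$ failures. A success with $\rho_i<r$ doubles the radius, so there are at most $2k$ such successes. Hence at least $k$ successes have $\rho_i=r$, and $\kappa_{4k}\ge s'+kr^2\ge s'+2nr^2$. By induction on $i$, Lemma \ref{l:step} shows that, outside an event of probability at most $(16q_1)^k$,
\begin{equation}\label{line}
\begin{gathered}
s'\le\tau\ \text{ and }\ u(s',\cdot)\ge e^{-n}/2\ \text{ on }B_{2^{-k}r}(x')\\
\Longrightarrow\quad u(t,\pi(t))\ge2e^{-Mn}\ \text{ for all }t\in[s',(s'+2nr^2)\wedge\tau].
\end{gathered}
\end{equation}

\medskip\noindent\textbf{(Step 2) All lines at once.}
Since $g(e^{-Mn})\le\sigma(u_*)e^{Mn}$, \eqref{ellbounds} gives $r\ge e^{-2Mn/\eta}$ for $n\ge n_0$. Put $\delta=r^2e^{-(M+2)n/\gamma}$. Let $s'$ range over $\delta\dZ\cap[0,T]$, and let $x'$ and $v'$ range over $\delta$-nets in $B_{2n}$ and $B_{1/r}$. For $n\ge n_0$ there are at most $e^{N_2n}$ such triples, where $N_2=N_2(d,\eta,\gamma,M)$. Only $n_0$ depends on $\ep_1$.

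Choose $\ep_1$ so that $16q_1\le e^{-N_2-1}$. Since $k\ge n$, outside an event of probability $Ne^{-n}$ we have $H\le e^n$, and \eqref{line} holds for every triple.

Let $s<t$ and $x,y$ be as in the lemma, with $u(s,x)\ge e^{-n}$. Then $|x|\le2n$ by \eqref{reg}, and $v=(y-x)/(t-s)$ lies in $B_{1/r}$. Choose a triple with $s'\le s<s'+\delta$, $|x'-x|\le\delta$ and $|v'-v|\le\delta$. On $B_{2^{-k}r}(x')$, \eqref{reg} gives
\[
u(s',\cdot)\ge e^{-n}-e^n(2\delta+2^{-k})^\gamma\ge e^{-n}-3e^{-2n}\ge e^{-n}/2 .
\]
Also $t-s'\le2nr^2\le2$. Therefore $u(t,\pi(t))\ge2e^{-Mn}$, and $|\pi(t)-y|\le\delta(3+1/r)\le4e^{-(M+2)n/\gamma}$. Using \eqref{reg} once more,
\[
u(t,y)\ge2e^{-Mn}-4e^{-(M+1)n}\ge e^{-Mn}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t:dalang}}\label{s:dalang}

The idea is that noise on a very fine scale limits the average size of $h(u)$, whatever $h$ is. The coarser part of the noise then sees an effective coefficient of order at most $u|\log u|^{1/2}$, which is too weak for CSP.

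Put $\delta_1=1$. Given $\delta_1,\dots,\delta_j$, define
\[
\Lambda_j=\sum_{i\le j}2^{-i}\delta_i^{-1},\qquad t_j=4^{-j}/\Lambda_j,\qquad k_j=j/t_j,
\]
and choose $0<\delta_{j+1}\le\delta_j\wedge e^{-6k_j}$ so that $t_j/\delta_{j+1}$ is an integer. Let
\[
f(x)=\sum_{i\ge1}2^{-i}\delta_i^{-1}e^{-|x|^2/\delta_i}.
\]
The spectral measure of $e^{-|x|^2/\delta}$ is the centered Gaussian law with covariance $2\delta^{-1}I$. Since $d\ge3$,
\[
\int|\xi|^{-2}d\mu=N\sum_i2^{-i}<\infty,\qquad\int f\,dx=N\sum_i2^{-i}\delta_i^{d/2-1}<\infty .
\]
Fix a probability density $\phi\in C_c^\infty(B)$ and an index $j$. Write
\[
k=k_j,\qquad\ep=e^{-k},\qquad\delta=\delta_{j+1}\le\ep^6,\qquad h_s=h(s,\cdot,u(s,\cdot)),\qquad\phi_s=P_{t_j-s}\phi .
\]
The constants $N$ below do not depend on $j$. Note that $\sup_{s,x}\dE\,h_s(x)^4\le N$.

\medskip\noindent\textbf{(Step 1) The logarithm of the mass.}
By \eqref{mild} and the stochastic Fubini theorem, $Z_s=\ep+(u(s),\phi_s)$ has a version which is a continuous martingale on $[0,t_j]$. It satisfies $Z\ge\ep$ and $d[Z]_s=\langle h_s\phi_s,h_s\phi_s\rangle_f\,ds$. Since $f$ is integrable, $\dE|Z_s-Z_t|^2\le N|s-t|$.

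Put $W_s=(h_s,\phi_s)$. Bound the first $j$ terms of $f$ by their supremum, and use Young's convolution inequality for the rest. This gives
\[
\frac{d[Z]_s}{ds}\le\Lambda_jW_s^2+N\delta^{1/2}\|h_s\phi_s\|_2^2 .
\]
The Gaussian lower bound gives $Z_0\ge e^{-N/t_j}$. With $E_j=\{(u(t_j),\phi)=0\}$, we also have $\dE\log Z_{t_j}\le-k\,\dP(E_j)+\dE Z_{t_j}\le-k\,\dP(E_j)+N$. Since $\delta^{1/2}\ep^{-2}\le1$, It\^o's formula for $\log Z$ yields
\begin{equation}\label{log}
k\,\dP(E_j)\le\frac N{t_j}+\Lambda_j\,\dE\int_0^{t_j}\frac{W_s^2}{Z_s^2}\,ds .
\end{equation}

\medskip\noindent\textbf{(Step 2) An entropy bound.}
Let $[t,t+\delta]\subset[0,t_j]$. For each $x$, the process
\[
U_s(x)=\ep+P_{t+\delta-s}u(s,\cdot)(x),\qquad s\in[t,t+\delta],
\]
has a version which is a continuous martingale, and $(U_s,\phi_{t+\delta})=Z_s$. Put $\Theta(U)=U\log(U/\ep)$ for $U\ge\ep$. Then $\Theta''(U)=1/U$. Considering $U\le1/\ep$ and $U>1/\ep$ separately, we get $0\le\Theta(U)\le2kU+2\ep U^3$.

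Apply It\^o's formula to $\Theta(U_s(x))$, multiply by $Z_t^{-1}\phi_{t+\delta}(x)$, and integrate in $x$ and $\omega$. Since $\dE[Z_{t+\delta}/Z_t]=1$ and $Z_t\ge\ep$,
\begin{equation}\label{entropy}
\frac12\,\dE\Big[\frac1{Z_t}\int\!\int_t^{t+\delta}\frac{d[U(x)]_s}{U_s(x)}\,\phi_{t+\delta}(x)\,dx\Big]\le\dE\Big[\frac{(\Theta(U_{t+\delta}),\phi_{t+\delta})}{Z_t}\Big]\le Nk .
\end{equation}
To bound $[U(x)]$ from below, keep only the term $i=j+1$ of $f$, and use $|y-y'|^2\le2|x-y|^2+2|x-y'|^2$. With $\alpha=t+\delta-s$ and $\alpha'=\alpha/(1+8\alpha/\delta)\in[\alpha/9,\alpha]$,
\[
\frac{d[U(x)]_s}{ds}\ge\frac{2^{-j-1}}\delta\Big(\int p_\alpha(x-y)e^{-2|x-y|^2/\delta}h_s(y)\,dy\Big)^2\ge\frac{2^{-j-1}9^{-d}}\delta\big(P_{\alpha'}h_s(x)\big)^2 .
\]
Put $\widetilde W_s=(h_s,P_{\alpha'}\phi_{t+\delta})$. By the Cauchy--Schwarz inequality, $\int(P_{\alpha'}h_s)^2U_s^{-1}\phi_{t+\delta}\,dx\ge\widetilde W_s^2/Z_s$. Thus \eqref{entropy} gives
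\begin{equation}\label{block}
\dE\int_t^{t+\delta}\frac{\widetilde W_s^2}{Z_tZ_s}\,ds\le N2^jk\delta .
\end{equation}
Next, we use the pointwise inequality
\[
\frac{W_s^2}{Z_s^2}\le\frac{4\widetilde W_s^2}{Z_tZ_s}+\frac2{\ep^2}\widetilde W_s^2\,\one_{\{Z_t>2Z_s\}}+\frac2{\ep^2}|W_s-\widetilde W_s|^2 .
\]
We have $\dE\widetilde W_s^4\le N$ and $\dP(Z_t>2Z_s)\le\dP(|Z_t-Z_s|>\ep)\le N\delta\ep^{-2}$. Also $\dE|W_s-\widetilde W_s|^2\le N\delta^2$, because $\|\phi_s-P_{\alpha'}\phi_{t+\delta}\|_1\le\delta\|\Delta\phi\|_1$. So the last two terms have expectation at most $N\ep^{-3}\delta^{1/2}\le N$.

Sum \eqref{block} over the $t_j/\delta$ consecutive intervals, and insert the result in \eqref{log}. We obtain
\[
\dP(E_j)\le\frac N{k_jt_j}+N2^j\Lambda_jt_j=\frac Nj+N2^{-j}\longrightarrow0 .
\]
This proves the limit in the theorem. Applying it to a ball outside $B_R$, for each integer $R$, shows that CSP fails almost surely.

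\medskip\noindent\textbf{(Step 3) Existence.}
We use the usual compactness argument, in $L_2$. Choose Lipschitz functions $h_n$ that vanish on $(-\infty,0]$, satisfy $0\le h_n\le2K(1+|u|)$, and converge to $h$ locally uniformly on $[0,\infty)$. Under Dalang's condition, the equation with $h_n$ has a mild solution $u_n$ by \cite{Dal}. It is nonnegative by the weak comparison principle of \cite{CH}.

The common linear growth bound makes all moments of $u_n(t,x)$ bounded uniformly in $n$ and $(t,x)\in[0,1]\times\dR^d$. We also have
\begin{equation}\label{tail}
\int_0^\epsilon\langle p_s,p_s\rangle_f\,ds\to0\ \text{ as }\epsilon\downarrow0,\qquad\langle\psi,\psi\rangle_f\le\|f\|_1\|\psi\|_2^2 .
\end{equation}
Splitting \eqref{mild} at time $t-\epsilon$ shows that the maps $(t,x)\mapsto u_n(t,x)\in L_2(\Omega)$ have a common modulus of continuity. By the Kolmogorov--Riesz criterion, the laws of $u_n$ are tight in $L_{2,loc}([0,1]\times\dR^d)$.

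By Skorokhod's theorem, along a subsequence and on a new probability space, $u_n$ and the Wiener processes representing its noise converge almost surely. The limit $u$ is nonnegative and does not anticipate the limiting noise. By the moment bounds, $h_n(u_n)\to h(u)$ in $L_2(\Omega\times[0,1]\times B_R)$ for every $R$. By \eqref{tail}, the right side of \eqref{mild} then converges for each $(t,x)$. Its limit is continuous in $L_2(\Omega)$ and equals $u$ almost everywhere. A predictable version of it is the required mild solution. \qed

\appendix
\section{Proof of Lemma \ref{l:reg}}\label{s:app}

We first record the analytic facts used above. The next lemma is Krylov's $L_p$-theory, in the form developed for colored noise in \cite{FS,ChH} and \cite[Appendix A]{HKY23}. We write $H_p^\eta$ for the Bessel potential space.

\begin{lemma}\label{l:lp}
Let \eqref{rd} hold with exponent $\eta$, and let $p>(d+2)/\eta$. Let $v_0\in H_p^\eta$, and let $G$ be predictable with $\dE\int_0^T\|G\|_p^p\,dt<\infty$. Then $dV=\cL V\,dt+G\,F(dt)$, $V(0)=v_0$, has a solution such that
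\[
\dE\|V\|^p_{C^{\gamma_1}([0,T]\times\dR^d)}+\dE\sup_{t\le T}\|V(t)\|_p^p\le N\Big(\|v_0\|^p_{H_p^\eta}+\Gamma_\eta(1)^{p/2}\,\dE\int_0^T\|G\|_p^p\,dt\Big).
\]
Here $\gamma_1=\gamma_1(d,p,\eta)\in(0,1)$ and $N=N(d,p,\eta,K,T)$.
\end{lemma}

\begin{proof}
One can write $F(dt)=\sum_k\nu_k\,dw_t^k$ with independent Wiener processes $w^k$ and $\sum_k(\nu_k,\psi)^2=\langle\psi,\psi\rangle_f$; see \cite{FS,ChH}. Let $R\ge0$ be the kernel of $(1-\Delta)^{(\eta-1)/2}$. Then
\[
|(1-\Delta)^{(\eta-1)/2}(G\nu)(x)|_{\ell_2}^2=\langle R(x-\cdot)G,R(x-\cdot)G\rangle_f .
\]
Minkowski's and H\"older's inequalities give
\[
\|G\nu\|^2_{H_p^{\eta-1}(\ell_2)}\le\langle R,R\rangle_f\|G\|_p^2=\Gamma_\eta(1)\|G\|_p^2 .
\]
Also $\|b^iv_{x^i}+cv\|_{H_p^{\eta-2}}\le N\|v\|_p$. So \cite[Theorem 5.1]{Kry99} gives a solution in Krylov's space $\mathcal H_p^\eta(T)$, and the $p$th power of its norm is bounded by the right side above.

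By \cite[Theorem 7.2]{Kry99}, this norm controls the $L_p(\Omega)$-norm of $V$ in $C^{\alpha-1/p}([0,T];H_p^{\eta-2\beta})$ whenever $1/p<\alpha<\beta<1/2$. Choose $\beta<(\eta-d/p)/2$ and apply the Sobolev embedding.
\end{proof}

The second lemma is deterministic, and is applied for fixed $\omega$.

\begin{lemma}\label{l:det}
\begin{enumerate}[(i)]
\item Let $2\le p<\infty$. If $v\in L_p((t_1,t_2)\times\dR^d)$ solves $\partial_tv=\cL v$, $v(t_1)=0$, in the sense of distributions, then $v=0$.
\item Let $Z$ be continuous on $C=[t_1,t_2]\times B$, where $B$ is a closed ball and $t_1<t_2$, and let $O$ be an open subset of the interior of $C$. Suppose that $(\partial_t-\cL)Z$ is a bounded nonnegative function in $O$, and that $Z>0$ at all points of $C\setminus O$ with $t<t_2$. Then $Z\ge0$ on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operator $\cL^*$ has nondivergence form with bounded coefficients, and its leading coefficients are Lipschitz in $x$. By \cite{Kry07}, for $\psi\in C_c^\infty$ the problem $\partial_t\varphi+\cL^*\varphi=\psi$, $\varphi(t_2)=0$, has a solution in $W^{1,2}_{p/(p-1)}$. By density it is an admissible test function, so $\iint v\psi=0$.

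(ii) Fix $t_3<t_2$. The set $C'=\{(t,x)\in C:t\le t_3,\ Z\le0\}$ is a compact subset of $O$. Take $0\le\chi\in C_c^\infty(O)$ with $\chi=1$ near $C'$. Then $(\partial_t-\cL)(\chi Z)\in L_2(t_1,t_2;H_2^{-1})$. Write $\cL$ in divergence form. The variational solution with this right side and zero initial value equals $\chi Z$, by (i). Hence $\chi Z\in L_2(t_1,t_2;H_2^1)$ and $\partial_t(\chi Z)\in L_2(t_1,t_2;H_2^{-1})$.

We may therefore test the equation with $(\chi Z)^-$. For $t\le t_3$ this function is supported in $C'$, near which the right side is nonnegative. We get $\frac d{dt}\|(\chi Z)^-\|_2^2\le N\|(\chi Z)^-\|_2^2$, so $Z\ge0$ up to time $t_3$. Let $t_3\uparrow t_2$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{l:reg}]
We allow the initial function $\delta u_0$, $0<\delta\le1$. No constant below depends on $\delta$ or on the choice of the solution.

\medskip\noindent\textbf{(Step 1) A weighted H\"older bound.}
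This step follows \cite[Appendix A]{HKY23}. Decrease $\eta$ so that it is smaller than the H\"older exponent of $u_0$, and fix $p>(d+2)/\eta$. With $\Psi=e^{-\langle x\rangle}$, the function $v=\Psi u$ solves
\[
dv=\Psi\cL(\Psi^{-1}v)\,dt+\Psi h\,F(dt).
\]
The new operator satisfies Assumption \ref{a}(ii) with a larger $K$, and $\|\Psi h\|_p^p\le N(1+\|v\|_p^p)$. Put $\tau_k=\tau\wedge\inf\{t:\sup_xe^{-\langle x\rangle/2}u(t,x)\ge k\}$. Almost surely, $\tau_k=\tau$ for large $k$.

By Lemma \ref{l:det}(i), on $[0,\tau_k\wedge s]$ the function $v$ agrees with the solution from Lemma \ref{l:lp} for $G=\Psi h\one_{\{t\le\tau_k\wedge s\}}$. So the finite function $y(s)=\dE\sup_{t\le\tau_k\wedge s}\|v(t)\|_p^p$ satisfies $y(s)\le N+N\int_0^sy$. Use Gronwall's inequality, apply Lemma \ref{l:lp} again, and let $k\to\infty$. This gives $\dE\|\Psi u\|^p_{C^{\gamma_1}([0,\tau]\times\dR^d)}\le N$. Hence there is $H_1\ge1$ with $\dE H_1\le N$ such that, for $|x-y|\le1$,
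\begin{equation}\label{wh}
u(t,x)\le H_1e^{|x|},\qquad|u(t,x)-u(s,y)|\le H_1e^{|x|}(|t-s|+|x-y|)^{\gamma_1}.
\end{equation}

\medskip\noindent\textbf{(Step 2) A weighted mass bound.}
Let $\Lambda=1+2d/\gamma_1$ and $\phi_R=e^{\Lambda\langle x\rangle}/(1+e^{2\Lambda(\langle x\rangle-R)})$. These functions decay exponentially, and $|\cL^*\phi_R|\le N\phi_R$ uniformly in $R$. So $e^{-Nt}(u(t),\phi_R)$, stopped at $\tau$, is a nonnegative supermartingale. It stays at zero once it reaches zero, which proves the assertion about extinction. By the maximal inequality and monotone convergence as $R\to\infty$,
\[
X:=\sup_{t\le\tau}\,(u(t),e^{\Lambda\langle x\rangle})\qquad\text{satisfies}\qquad\dP(X>\lambda)\le N\delta/\lambda .
\]

\medskip\noindent\textbf{(Step 3) Interpolation.}
Let $A=u(t,x)$. By \eqref{wh}, $u(t,\cdot)\ge A/2$ on the ball about $x$ of radius $(A/(2H_1e^{|x|}))^{1/\gamma_1}<1$. Therefore $X\ge N^{-1}(Ae^{|x|})^{1+d/\gamma_1}H_1^{-d/\gamma_1}$, that is,
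\begin{equation}\label{interp}
u(t,x)\le NX^{\gamma_1/(\gamma_1+d)}H_1^{d/(\gamma_1+d)}e^{-|x|}.
\end{equation}
In particular, $\sup u\to0$ in probability as $\delta\downarrow0$.

Put $H=N(H_1+X)$ with $N$ large, and $\gamma=\gamma_1/2$. The first bound in \eqref{reg} follows from \eqref{interp}. For $|x-y|\le1$, the second is the geometric mean of the increment bounds given by \eqref{wh} and \eqref{interp}. For $|x-y|>1$, it follows from the first.
\end{proof}

\end{document}
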